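\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Total Instability of Ergodic Theorems under Small Violations of Algorithmic Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct one computable ergodic source, a stationary coding of an i.i.d.\ process, for which the Shannon--McMillan--Breiman theorem fails on sequences whose randomness deficiency grows arbitrarily slowly. We obtain the same failure of Birkhoff's theorem for one computable homeomorphism with two ergodic components, the least possible number. The bound on the deficiency need not be computable.

We also determine exactly when such examples exist. Every ergodic source of entropy $H$ tolerates some unbounded deficiency if and only if $H$ is not Martin-L\"of random. Every such source tolerates a computable unbounded deficiency if and only if $H$ is computable. For Birkhoff's theorem the same holds with the squared $L^2$ norm of the limit in place of $H$.
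\end{abstract}

\section{Introduction}

The main limit theorems of probability theory hold for every Martin-L\"of random sequence. This paper concerns the amount of randomness that can be given up in two of them.

Let $P$ be a computable measure on $\Omega=\{0,1\}^\infty$, and let $L$ be the uniform measure. The randomness deficiency of a string $x$ is
$$d_P(x)=-\log P(x)-Km(x),$$
where $Km$ is monotone complexity and $\log$ is binary. A sequence $\omega$ is Martin-L\"of random exactly when the deficiency of its prefixes $\omega^n$ is bounded. Background is collected in Appendix~\ref{app}.

An \emph{order} is an unbounded nondecreasing function with positive integer values, not necessarily computable. We call $\omega$ \emph{$\sigma$-random} if $d_P(\omega^n)\le\sigma(n)$ for all $n$. An order $\sigma$ is a \emph{degree of stability} of a law if the law holds whenever $d_P(\omega^n)\le\sigma(n)+O(1)$. The first law we consider is Birkhoff's theorem:
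\begin{equation}\label{birk}
A_nf(\omega)=\frac1n\sum_{j=0}^{n-1}f(T^j\omega)\quad\text{converges as }n\to\infty.
\end{equation}
The second is the Shannon--McMillan--Breiman theorem for a stationary ergodic measure of entropy $H$:
\begin{equation}\label{smb}
\lim_{n\to\infty}\frac{-\log P(\omega^n)}{n}=\lim_{n\to\infty}\frac{Km(\omega^n)}{n}=H.
\end{equation}
For computable data both hold on all Martin-L\"of random sequences, by V'yugin~\cite{V98}, Hochman~\cite{Hoch} and Hoyrup~\cite{Hoy12}.

V'yugin~\cite{V11} proved that for each computable order $\sigma$ there is a computable ergodic $T$ preserving $L$ such that (\ref{birk}) fails on a $\sigma$-random sequence. He proved a similar result for (\ref{smb}), again with $P$ depending on $\sigma$; see also~\cite{V03}. Combining countably many examples, he obtained one non-ergodic $T$ serving all computable $\sigma$, and he asked whether an ergodic $T$ can do this. He later answered negatively~\cite{V16}: for ergodic $T$ and bounded computable $f$, the law (\ref{birk}) has a computable degree of stability. These papers do not decide the corresponding question for (\ref{smb}).

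Two other lines of work are close. G\'acs, Hoyrup and Rojas~\cite{GHR11} and Franklin and Towsner~\cite{FT} characterized Schnorr and Martin-L\"of randomness by the validity of Birkhoff's theorem for all systems of a suitable class. Bienvenu, Downey, Merkle and Nies~\cite{BDMN} showed that no unbounded restriction on the deficiency, computable or not, implies Martin-L\"of randomness.

We show that stability is governed by one real number $\alpha$. For (\ref{smb}) it is the entropy, and for (\ref{birk}) it is the squared $L^2$ norm of the limit. There are three regimes.
\begin{enumerate}
\item If $\alpha$ is computable, the law has a computable degree of stability.
\item If $\alpha$ is neither computable nor Martin-L\"of random, the law has a degree of stability, but for some system with this $\alpha$ no degree is computable.
\item If $\alpha$ is Martin-L\"of random, then for some system with this $\alpha$ the law has no degree of stability at all.
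\end{enumerate}
In particular, the analogue of V'yugin's question for (\ref{smb}) has a positive answer. Section~\ref{stab} contains the positive results and Section~\ref{instab} states the negative ones. There we also find the exact range of orders for which the main theorem of~\cite{V11} holds.

\section{Stability of the ergodic theorems}\label{stab}

A \emph{computable system} consists of a computable measure $P$, a computable transformation $T$ that is defined almost everywhere and preserves $P$, and a bounded computable function $f$. We consider (\ref{birk}) only at points whose trajectory is defined. Let $f^*$ be the almost sure limit of $A_nf$, and let $\|\cdot\|$ be the norm of $L^2(P)$. An \emph{ergodic source} is a computable stationary ergodic measure on $\Omega$. The numbers $\|f^*\|^2=\inf_n\|A_nf\|^2$ and $H$ are upper semicomputable.

\begin{theorem}\label{t-stab}
Consider either the law (\ref{birk}) for a computable system, with $\alpha=\|f^*\|^2$, or the law (\ref{smb}) for an ergodic source, with $\alpha=H$.
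\begin{itemize}
\item[(a)] If $\alpha$ is computable, the law has a computable degree of stability.
\item[(b)] If $\alpha$ is not Martin-L\"of random, the law has a degree of stability.
\end{itemize}
\end{theorem}

Part (a) for (\ref{birk}) is known in substance: it follows from the convergence rates of Avigad, Gerhardy and Towsner~\cite{AGT} and the sufficient condition in~\cite{V16}. We derive all four statements from one proposition.

Call a sequence of partial functions $F_n$ on $\Omega$ \emph{effective} if from $n$ one can compute:
\begin{itemize}
\item a length $m(n)$, increasing in $n$;
\item a set $Z_n$ of strings of length $m(n)$ with $P(Z_n)\le2^{-n}$;
\item for each other string $x$ of this length, a rational $\varphi_n(x)$ that is within $2^{-n}$ of every value of $F_n$ on the extensions of $x$.
\end{itemize}
The averages $A_nf$ are effective, since an almost everywhere defined computation halts on a clopen set of measure close to $1$. The functions $-\frac1n\log P(\omega^n)$ are effective too: put into $Z_n$ the strings of length $n$ whose measure is too small to be safely bounded below, say by $4^{-n-1}$.

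\begin{proposition}\label{p-stab}
Let $F_n$ be an effective sequence with almost sure limit $F$, and let $\alpha,c$ be constants. Suppose that from $i$ and any rational $\rho>\alpha$ one can compute $N(i,\rho)$ such that
\begin{equation}\label{tail}
P\Big\{\sup_{n\ge N(i,\rho)}|F_n-F|>2^{-i}\Big\}\le c\,4^i(\rho-\alpha).
\end{equation}
If $\alpha$ is not Martin-L\"of random, the law ``$F_n(\omega)$ converges'' has a degree of stability. If $\alpha$ is computable, it has a computable one. If $F\equiv\alpha$, the same holds for the law $F_n(\omega)\to\alpha$.
\end{proposition}

\noindent{\it Proof.} We may take $c$ to be an integer. Call a triple $e=(i,k,\rho)$ \emph{correct} if $k\ge i$ and $\alpha<\rho\le\alpha+2^{-k}$. Put $N=\max\{N(i,\rho),k\}$. For $n\ge N$, let $V_{e,n}$ consist of the strings of length $m(n)$ that extend a member of $Z_N\cup Z_n$ or satisfy $|\varphi_n-\varphi_N|>4\cdot2^{-i}$. The latter condition gives $|F_n-F_N|>2\cdot2^{-i}$. So by (\ref{tail}), for a correct triple,
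$$P\Big(\bigcup_{n\ge N}V_{e,n}\Big)<(c+3)\,4^i2^{-k}.$$
Outside $V_{e,n}$ we have $|F_n-F_N|\le6\cdot2^{-i}$.

Delete from each $V_{e,n}$ the extensions of strings in earlier sets. This gives a prefix-free set $W_e$, enumerable from $e$. For an arbitrary triple, list a string only after verifying that the total measure stays below $(c+3)4^i2^{-k}$; for correct triples this loses nothing. The function
$$x\mapsto\sum_{e:\,x\in W_e}2^{-KP(e)+k-2i}P(x)$$
is lower semicomputable and summable. By the coding theorem,
\begin{equation}\label{coding}
d_P(x)\ge k-2i-KP(e)-O(1)\qquad(x\in W_e).
\end{equation}

We choose correct triples $e_i=(i,k_i,\rho_i)$, with thresholds $N_i$, such that $k_i>N_{i-1}$ and the right side of (\ref{coding}) is at least $2i-O(1)$. If $\alpha$ is computable, choose $k_i\ge5i$ and $\rho_i$ computably; then $KP(e_i)=O(\log i)$. If $\alpha$ is not random, let $\rho$ be the truncation of $\alpha$ to $k$ binary places, plus $2^{-k}$. By the Levin--Schnorr theorem $k-KP(k,\rho)$ is unbounded, so a suitable $k_i$ exists. This use of a compressible prefix follows the proof of the criterion for Solovay functions in~\cite{BDMN}.

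Define $\sigma(n)=\min\{i\ge1:m(N_{i+1})\ge n\}$. This is an order, and it is computable in the first case. Suppose $\omega\in V_{e_i,n}$ for some $N_i\le n\le N_{i+1}$. Then $\omega$ has a prefix $x$ with $\sigma(l(x))\le i$ and $d_P(x)\ge2i-O(1)$. If $d_P(\omega^n)\le\sigma(n)+O(1)$, this happens for only finitely many $i$. Hence for all large $i$
$$|F_n(\omega)-F_{N_i}(\omega)|\le6\cdot2^{-i}\qquad(N_i\le n\le N_{i+1}),$$
and $F_n(\omega)$ converges.

If $F\equiv\alpha$, use $\rho$ in place of $\varphi_N$ in the definition of $V_{e,n}$. The same argument gives $|F_n(\omega)-\rho_i|\le5\cdot2^{-i}$ on these ranges of $n$, and $\rho_i\to\alpha$. $\triangle$

\medskip\noindent{\it Proof of Theorem~\ref{t-stab}.} We verify (\ref{tail}) for both laws.

\emph{Birkhoff's theorem.} We use the averaging argument of~\cite{AGT,GHR10}. If $|f|\le C$, then $|A_nf-A_nA_pf|\le pC/n$. Also $f^*$ is invariant, and $(A_ng)^2\le A_n(g^2)$ for any $g$. The maximal inequality, applied to $(A_pf-f^*)^2$, gives
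\begin{equation}\label{maxl2}
P\Big\{\sup_{n\ge pC/\delta}|A_nf-f^*|>2\delta\Big\}\le\frac{\|A_pf-f^*\|^2}{\delta^2}=\frac{\|A_pf\|^2-\alpha}{\delta^2}.
\end{equation}
The equality holds because $f^*$ is the orthogonal projection of $A_pf$ onto the invariant functions. Given $\rho>\alpha$, search for $p$ with $\|A_pf\|^2<\rho$ and take $\delta=2^{-i-1}$. This proves (\ref{tail}) with $c=4$.

\emph{The Shannon--McMillan--Breiman theorem.} We make the sandwich argument of Algoet and Cover~\cite{AC} quantitative. Extend $P$ to two-sided sequences, and take averages along the shift. Put $F_n=-\frac1n\log P(\omega^n)$ and $\delta=2^{-i-2}$.

Given $\rho>H$, search for a Markov kernel $Q$, of some order $k$ and with positive rational transition probabilities, such that
$$g(\omega)=-\log Q(\omega_1\mid\omega_{1-k}\dots\omega_0)$$
has mean $h<\rho$. Let $g_\infty=-\log P(\omega_1\mid\omega_0,\omega_{-1},\dots)$. Its mean is $H\le h$.

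Start $Q$ from a fixed state. The ratios
$$\frac{Q(\omega^n)}{P(\omega^n)}\qquad\text{and}\qquad\frac{P(\omega^n)}{P(\omega^n\mid\omega_0,\omega_{-1},\dots)}$$
are nonnegative supermartingales of mean at most $1$. So, outside a set of measure $2^{1-\delta N}$, for all $n\ge N$
$$A_ng_\infty-\delta\le F_n\le A_ng+\delta+\frac{k\max g}{n}.$$
By ergodicity $g^*=h$, which is computable. Using (\ref{maxl2}) for $g$, we can therefore compute $N$ such that, outside a set of measure $\rho-h$, for all $n\ge N$
\begin{equation}\label{sand}
A_ng_\infty-\delta\le F_n\le h+3\delta,\qquad A_ng\ge h-\delta.
\end{equation}

Put $D=g-g_\infty$. Then $ED=h-H$ and $E\,2^{-D}\le1$. The function $\psi(x)=x\ln2-1+2^{-x}$ is nonnegative and convex, and $\psi'(\delta)\ge(\delta/2)\ln2$. Therefore
$$E(D-\delta)^+\le\frac{E\psi(D)}{\psi'(\delta)}\le\frac{2(h-H)}{\delta}.$$
By the maximal inequality, $\sup_nA_nD\le2\delta$ outside a set of measure $2(h-H)/\delta^2$. With (\ref{sand}) this gives $h-4\delta\le F_n\le h+3\delta$ for all $n\ge N$, outside a set of measure $32\cdot4^i(\rho-H)$.

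If $h-H\le\delta$, we get $|F_n-H|\le2^{-i}$. Otherwise $32\cdot4^i(\rho-H)>1$. In both cases (\ref{tail}) holds with $F\equiv H$ and $c=32$.

Finally, replace the resulting order by $\min\{\sigma(n),1+\lfloor\sqrt n\rfloor\}$. Then the two ratios in (\ref{smb}) differ by $o(1)$. $\triangle$

\section{Unstable ergodic theorems}\label{instab}

Both hypotheses of Theorem~\ref{t-stab} are sharp for every value of $\alpha$. Call a pair $(\alpha,\sigma)$, where $\sigma$ is an order, \emph{critical} if
\begin{itemize}
\item $\alpha$ is Martin-L\"of random, and $\sigma$ is arbitrary; or
\item $\alpha$ is not computable, and $\sigma$ is computable.
\end{itemize}
Every interval contains upper semicomputable Martin-L\"of random numbers. In Theorems~\ref{t-two}, \ref{t-erg} and~\ref{t-limit} the measure is $L$.

\begin{theorem}\label{t-two}
Let $\alpha\in(0,1)$ be upper semicomputable and let $\epsilon>0$. There are a computable measure preserving homeomorphism $T$ of $\Omega$ with exactly two ergodic components, and an indicator $f$ of a clopen set with $\|f^*\|^2=\alpha$, such that the following holds. Whenever $(\alpha,\sigma)$ is critical, some $\omega$ satisfies $Km(\omega^n)\ge n-\sigma(n)$ for all $n$ and
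\begin{equation}\label{osc}
\limsup_{n\to\infty}A_nf(\omega)=1,\qquad\liminf_{n\to\infty}A_nf(\omega)\le\epsilon.
\end{equation}
\end{theorem}

For random $\alpha$, a single everywhere defined system thus serves all orders. One ergodic component is impossible by~\cite{V16}. If the ergodic system may depend on $\sigma$, as in the main theorem of~\cite{V11}, the range of orders is as follows.

\begin{theorem}\label{t-erg}
For an order $\sigma$ the following are equivalent.
\begin{itemize}
\item[(i)] For some ergodic computable system, (\ref{birk}) fails on a $\sigma$-random sequence.
\item[(ii)] There is a computable order $\tau$ with $\sigma(n)\ge\tau(n)$ for infinitely many $n$.
\end{itemize}
Under (ii), for any $\epsilon>0$, one can take $T$ to be a computable homeomorphism and $f$ to be the indicator of a clopen set, and obtain (\ref{osc}).
\end{theorem}

For the law (\ref{smb}), neither ergodicity nor mixing prevents total instability.

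\begin{theorem}\label{t-smb}
Let $H\in(0,1)$ be upper semicomputable. There is an ergodic source $P$ of entropy $H$, which is a stationary coding of an i.i.d.\ process, such that the following holds. Whenever $(H,\sigma)$ is critical, some $\sigma$-random sequence $\omega$ satisfies
\begin{equation}\label{osc2}
\liminf_{n\to\infty}\frac{Km(\omega^n)}n=0,\qquad\limsup_{n\to\infty}\frac{Km(\omega^n)}n\ge H.
\end{equation}
The relations (\ref{osc2}) also hold for this $\omega$ with $Km(\omega^n)$ replaced by $-\log P(\omega^n)$, or by the length of the Lempel--Ziv (1978) code of $\omega^n$.
\end{theorem}

Theorems~\ref{t-stab}, \ref{t-two} and~\ref{t-smb} give the classification.

\begin{corollary}
Let $\alpha\in(0,1)$ be upper semicomputable. Consider either the law (\ref{birk}) on the class of computable systems with $\|f^*\|^2=\alpha$, or the law (\ref{smb}) on the class of ergodic sources of entropy $\alpha$.
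\begin{itemize}
\item[(a)] The law has a computable degree of stability for each member of the class if and only if $\alpha$ is computable.
\item[(b)] The law has a degree of stability for each member of the class if and only if $\alpha$ is not Martin-L\"of random.
\end{itemize}
\end{corollary}

The corollary concerns whole classes; it does not say that every system with a random $\alpha$ is unstable.

One might hope for more than Theorem~\ref{t-two}: a single everywhere defined system whose averages diverge at \emph{every} non-random sequence. This is impossible.

\begin{theorem}\label{t-limit}
Let $T$ be an everywhere defined computable measure preserving transformation, and let $f$ be the indicator of a clopen set. Then $A_nf(\omega)$ converges for some $\omega$ that is not Martin-L\"of random.
\end{theorem}

\section{Constructions}\label{constr}

In both constructions, step $s$ introduces rare long stretches of atypical behaviour. Their probability is at least of the order of the $s$th term of a computable series whose sum encodes $\alpha$. Proposition~\ref{p-hit} in the appendix then produces sequences of small deficiency that meet infinitely many of these stretches. Steering a sequence into such stretches is the idea of~\cite{V11}. The new point is that infinitely many stretches can be reached at a bounded cost when the sum of the series is random.

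\subsection{The source}\label{source}

Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary binary process with entropy rate $H(X)$. Fix a rational $q>0$ and an integer $k$ with $k^2>q$. Put $N=k^2$ and $\theta=q/N$. Mark each integer with probability $\theta$, independently of the other integers and of $X$.

Call $t$ \emph{covered} if $(t-N,t]$ contains a mark. In that case let $j$ be the last such mark and put
$$\pi(t)=j+((t-j)\bmod k).$$
For uncovered $t$ put $\pi(t)=t$. Define $X'_t=X_{\pi(t)}$. Thus a mark starts a long repetition of the word of length $k$ that begins at it.

\begin{lemma}\label{l-op}
(i) $\Pr\{X'_t\ne X_t\}\le q$.

(ii) The probabilities under $X$ and $X'$ of an event depending on $n$ consecutive coordinates differ by at most $2qn/k$.

(iii) For fixed $q$, $H(X')\to e^{-q}H(X)$ as $k\to\infty$.
\end{lemma}

\noindent{\it Proof.} (i) A position is covered with probability at most $N\theta=q$.

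(ii) We have $\pi(t+1)=\pi(t)+1$ unless one of $t+1,t+1-k,\dots,t+1-N$ is marked. This exception has probability at most $(k+1)\theta\le2q/k$. Given marks for which $\pi$ is a translation on a window, $X'$ has the same distribution on that window as $X$.

(iii) Given the marks, $X'$ reveals $X$ at the uncovered positions. By the chain rule, the entropy of $X$ on any finite set $I$ is at least $|I|H(X)$. Hence $H(X')\ge(1-\theta)^NH(X)$.

Conversely, $X'_1\dots X'_n$ is determined by the marks in $(-N,n]$, the values of $X$ on $[j,j+k)$ for these marks $j$, and the values of $X$ at the uncovered positions of $[1,n]$. The uncovered positions form at most one more interval than there are marks. For each $\eta>0$ there is $C_\eta$ such that the entropy of $X$ on any interval $I$ is at most $(H(X)+\eta)|I|+C_\eta$. So, writing $\mathrm{ent}$ for the binary entropy function,
$$H(X')\le\mathrm{ent}(\theta)+(1-\theta)^N(H(X)+\eta)+\theta(C_\eta+k).$$
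Let $k\to\infty$ and then $\eta\to0$. $\triangle$

\medskip
Fix computable rationals $1>h_0>h_1>\dots$ converging to $H$. Let $X^0$ be the fair coin process and $n_0=1$. We obtain $X^s$ from $X^{s-1}$ by the above operation, with parameters $q_s,k_s$ and fresh independent marks. Let $P_s$ be the distribution of $X^s$, and put $H_s=H(X^s)$ and $n_s=k_s^2$.

The process $X^s$ is a finite-window function of a finite-alphabet i.i.d.\ process with rational probabilities. So $H_s$ is computable from the parameters (Section~\ref{a-erg}). At step $s$ we search for $q_s,k_s$ such that
\begin{gather}
h_s<H_s<h_{s-1},\qquad q_s/2<\ln(H_{s-1}/H_s)<2q_s,\label{c1}\\
k_s\ge2^sn_{s-1},\qquad 2q_sn_{s-1}/k_s\le4^{-s}\min\{1,q_1,\dots,q_{s-1}\}.\label{c2}
\end{gather}
The search succeeds. Indeed, $H_{s-1}>h_{s-1}$ by induction, so some rational $q_s>0$ satisfies $h_s<e^{-q_s}H_{s-1}<h_{s-1}$. By Lemma~\ref{l-op}(iii), every large $k_s$ then works.

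\emph{Properties of the source.} By (\ref{c1}), $\sum_sq_s\le2\ln(1/H)$. By Lemma~\ref{l-op}(i) and the Borel--Cantelli lemma, each coordinate of $X^s$ almost surely stabilizes. Let $X$ be the limit, and let $P$ be the distribution of $X_1X_2\dots$

The process $X$ is a stationary coding of the i.i.d.\ process formed by $X^0$ and all the marks, so it is ergodic. Since $\Pr\{X_t\ne X^s_t\}\to0$, its entropy is $\lim_sH_s=H$. By Lemma~\ref{l-op}(ii) and (\ref{c2}), for $s\ge1$ and any set $G$ of strings of length $n_s$,
\begin{equation}\label{approx}
|P(G)-P_s(G)|\le4^{-s}\min\{1,q_s\}.
\end{equation}
In particular, $P$ is computable.

\subsection{The transformation}\label{transf}

We cut and stack two columns, in the manner of an adic transformation. (Computable measures with two noncomputable ergodic components were found earlier by Hoyrup~\cite{Hoy14}.)

Let $\rho_0,\rho_1,\dots$ be a computable sequence of dyadic rationals in $(0,1)$. Put
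$$b_s=\prod_{j=0}^s(1-\rho_j),\qquad b=\lim_sb_s,\qquad p_s=b_{s-1}-b_s\quad(s\ge1).$$
Choose computably $m_s=2^{l_s}$ so large that $r_s=\rho_sm_s$ is an integer and, for $s\ge1$, so is $4^{-s}p_sm_s$. Then $r_s\ge4^s$. We are free to increase the $l_s$ further.

Cut $\omega$ into blocks of lengths $l_0,l_1,\dots$ and read them as digits $z_s\in\{0,\dots,m_s-1\}$. Put $n_s=l_0+\dots+l_s$. An \emph{$s$-cell} is a string of length $n_s$. Call the digit $z_s$ \emph{special} if $z_s\ge m_s-r_s$. Let $\Delta_s$ be the set of $s$-cells with no special digit, and let $\Pi_s$ be the set of all other $s$-cells. Thus $L(\Delta_s)=b_s$. Let $f$ be the indicator of $\Delta_0$.

We arrange each of $\Delta_s,\Pi_s$ in a column, listed from bottom to top. For $s=0$ the order is arbitrary. Write $C[z]$ for the column $C$ with the digit $z$ appended to every cell, and write $*$ for stacking. With $m=m_s$ and $r=r_s$, define
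\begin{align*}
\Delta_s={}&\Delta_{s-1}[0]*\dots*\Delta_{s-1}[m-r-1],\\
\Pi_s={}&\Delta_{s-1}[m-r]*\Pi_{s-1}[0]*\dots*\Pi_{s-1}[m-1]\\
&*\Delta_{s-1}[m-r+1]*\dots*\Delta_{s-1}[m-1].
\end{align*}
If the $s$-cell of $\omega$ is not a top, $T$ replaces it by the next cell of its column and keeps the later digits. These definitions agree for different $s$.

\emph{Properties of the transformation.} Both tops at step $s$ extend the top of $\Delta_{s-1}$, and both bottoms extend its bottom. So $T$ is undefined at exactly one point and omits exactly one value. Send this point to this value. Then $T$ is a bijection preserving $L$.

If the $s$-cell of $\omega$ is a top, the $s$-cell of $T\omega$ is a bottom, and so $T\omega$ extends the bottom of $\Delta_{s-1}$. Hence the first $n_{s-1}$ bits of $T\omega$ are always computable from the first $n_s$ bits of $\omega$. The same is true of $T^{-1}$. Thus $T$ is a computable homeomorphism.

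The sets $\Delta=\bigcap_s\Delta_s$ and $\Pi=\bigcup_s\Pi_s$ are complementary and invariant, and $L(\Delta)=b$. An invariant set has equal measure in all cells of a column. If it is a subset of $\Pi$ of positive measure, the density theorem shows that it almost fills some cell of $\Pi_s$ for arbitrarily large $s$. It then almost fills all cells of $\Pi_s$, and so has measure $L(\Pi)$. The same argument applies to $\Delta$.

Consequently $T$ is ergodic if $b=0$, and has exactly two ergodic components if $b>0$. Almost everywhere, $f^*=1$ on $\Delta$, and on $\Pi$
\begin{equation}\label{gamma}
f^*=\gamma:=\frac{b_0-b}{1-b}.
\end{equation}

\section{Proof of Theorem~\ref{t-smb}}

Take the source of Section~\ref{source} and put $p_s=H_{s-1}-H_s$. Then $\sum_sp_s=1-H$, and $0<p_s<2q_s$ by (\ref{c1}). Replacing $\sigma$ by $\min\{\sigma(n),1+\lfloor\sqrt n\rfloor\}$, we may assume $\sigma(n)=o(n)$.

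For each $i$ with $2^{-i}<H$, let $E_{i,s}$ be the set of strings of length $n_s$ that have period $k_s$ after the first $\lfloor2^{-i}n_s\rfloor$ symbols. Every such string $x$ satisfies
\begin{equation}\label{low}
Km(x)\le2^{-i}n_s+k_s+O(\log n_s)=(2^{-i}+o(1))n_s.
\end{equation}
Since (\ref{smb}) holds almost surely, condition (C1) of Proposition~\ref{p-hit} follows.

To check (C2), let $J$ be the event that step $s$ has exactly one mark in $(-n_s,n_s]$, and that this mark lies in $(n_{s-1},2^{-i}n_s]$. With $\theta=q_s/n_s$,
$$\Pr(J)\ge(2^{-i}n_s-n_{s-1}-1)\,\theta\,(1-\theta)^{2n_s}\ge2^{-i-1}q_s$$
for large $s$, because $q_s\to0$ and $n_{s-1}/n_s\to0$. The event $J$ is independent of $X^{s-1}$. On $J$, the processes $X^s$ and $X^{s-1}$ agree on $[1,n_{s-1}]$, and $X^s_1\dots X^s_{n_s}\in E_{i,s}$.

Let $G$ be a set of strings of length $n_{s-1}$ with $P(G)\ge\eta$. We have shown that $P_s(G\cap E_{i,s})\ge2^{-i-1}q_sP_{s-1}(G)$. Applying (\ref{approx}) twice, we get for all large $s$
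$$P(G\cap E_{i,s})\ge2^{-i-1}q_s(\eta-4^{1-s})-4^{-s}q_s\ge2^{-i-3}\eta\,p_s.$$
This is (C2).

Let $R_n$ be the set of strings of length $n$ with $Km(x)\ge(H-\eta_n)n$, where $\eta_n\to0$ so slowly that $P(R_n)\to1$. Proposition~\ref{p-hit} gives a $\sigma$-random $\omega$ that lies in infinitely many $R_n$ and, for every $i$, in infinitely many $E_{i,s}$. Together with (\ref{low}), this proves (\ref{osc2}). The statement for $-\log P(\omega^n)$ follows from $-O(1)\le d_P(\omega^n)\le\sigma(n)=o(n)$.

The Lempel--Ziv code length is at least $Km(\omega^n)-O(\log n)$, which gives the second relation in (\ref{osc2}). For the first, consider a string of $E_{i,s}$ and put $n=n_s$. Its phrases are distinct, except possibly the last, and each costs at most $\log n+O(1)$ bits. The initial $2^{-i}n$ symbols contain at most $(2^{-i}+o(1))n/\log n$ phrases~\cite[Section~13.5]{CT}. The periodic part contains at most $k_s$ distinct phrases of each length, hence $O(\sqrt{k_sn})=O(n^{3/4})$ phrases in all. So the code length is at most $(2^{-i}+o(1))n$. $\triangle$

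\section{Proof of Theorems~\ref{t-two} and~\ref{t-erg}}

Take the system of Section~\ref{transf}. For $s\ge i\ge1$, the number
$$w=2^{-i}p_sm_s=2^{-i}b_{s-1}r_s$$
is an integer, and $2^s\le w\le r_s/2$. Let $E_{i,s}$ be the event
$$z_s=m_s-1-v\quad\text{for some }w\le v<2w.$$
For $s<i$ let it be empty. For $s\ge i$ it has measure $2^{-i}p_s$ and is independent of the first $n_{s-1}$ bits. So (C1) and (C2) of Proposition~\ref{p-hit} hold, with $\sum_sp_s=b_0-b$.

\begin{lemma}\label{l-osc}
If for each $i$ the sequence $\omega$ lies in infinitely many $E_{i,s}$, then $\limsup A_nf(\omega)=1$ and $\liminf A_nf(\omega)\le\gamma$.
\end{lemma}

\noindent{\it Proof.} On $E_{i,s}$ the digit $z_s$ is special. Hence $\omega\in\Pi_{s-1}$ for all large $s$. Take such an $s$ with $\omega\in E_{i,s}$. The trajectory of $\omega$ finishes one copy of $\Pi_{s-1}$ and runs through $v$ more copies. It then runs through $r_s-1$ copies of $\Delta_{s-1}$, on which $f=1$.

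The proportion of cells of $\Pi_{s-1}$ with $f=1$ is $(b_0-b_{s-1})/(1-b_{s-1})\le\gamma$. So at the end of the first stage the average is at most $(1+1/v)\gamma$, and $v\ge2^s$.

The first stage lasts at most $2w\,2^{n_{s-1}}$ steps. The second lasts $(r_s-1)b_{s-1}2^{n_{s-1}}$ steps, which is at least $2^{i-2}$ times as long. So at its end the average is at least $1-2^{2-i}$. $\triangle$

\medskip\noindent{\it Proof of Theorem~\ref{t-two}.} Choose a dyadic $b_0\in(\alpha,1)$ so close to $\alpha$ that $b_0^2<\alpha$ and $(b_0-\alpha)/(1-b_0)<\epsilon$. Put
$$b=1-\frac{(1-b_0)^2}{1-2b_0+\alpha}.$$
Then $0<b<b_0$, and (\ref{gamma}) gives
$$\gamma=\frac{b_0-\alpha}{1-b_0}<\epsilon,\qquad b+(1-b)\gamma^2=\alpha.$$
The map $\alpha\mapsto b$ is increasing and fractional linear with rational coefficients. So $b$ is upper semicomputable, and $b_0-b$ is computable, or Martin-L\"of random, exactly when $\alpha$ is.

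Take computable rationals $b_0>c_0>c_1>\dots$ converging to $b$. Put $\rho_0=1-b_0$, and choose dyadic $\rho_s$ successively so that $c_s<b_s<c_{s-1}$. Then $b_s\to b$. The resulting system has two ergodic components and $\|f^*\|^2=\alpha$. If $(\alpha,\sigma)$ is critical, Proposition~\ref{p-hit} and Lemma~\ref{l-osc} give the required $\omega$. $\triangle$

\medskip\noindent{\it Proof of Theorem~\ref{t-erg}.} Assume (i). By ergodicity $\|f^*\|^2=(\int f\,dL)^2$ is computable. So the system has a computable degree of stability $\tau$. The inequality $\sigma(n)<\tau(n)$ cannot hold for all large $n$, which gives (ii).

Assume (ii). Take a dyadic $b_0\in(0,1)$ with $b_0<\epsilon$, and $\rho_s=1/2$ for $s\ge1$. Then $b=0$, so $T$ is ergodic and $\gamma=b_0$. Choose the lengths $l_s$ so large that $\tau(n_{t-1})\ge2t$ for all $t\ge1$.

If $\sigma(n)\ge\tau(n)$ and $n_{t-1}\le n<n_t$, then $\sigma(n_t)\ge2t$. This happens for infinitely many $t$, while $\sum_{s>t}p_s=2^{-t}b_0$. So condition (b) of Proposition~\ref{p-hit} holds, and Lemma~\ref{l-osc} gives (\ref{osc}). $\triangle$

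\section{Proof of Theorem~\ref{t-limit}}

Let $Y$ and $\nu$ be the images of $\Omega$ and $L$ under $\omega\mapsto f(\omega)f(T\omega)\dots$ The measure $\nu$ is computable and stationary. The set $Y$ is closed, and the shift $S$ maps it into itself. Since $T$ is everywhere defined, a string begins a member of $Y$ exactly when it has positive $\nu$-measure, and this is decidable.

Let $a_n(y)$ be the frequency of ones in $y^n$. Preimages of a sequence that is not $\nu$-random are not $L$-random. So it suffices to find $y\in Y$ that is not $\nu$-random and for which $a_n(y)$ converges. If $Y$ contains an eventually periodic sequence that is not periodic, we can take it, since it is computable and has measure zero. Assume that there is none.

\emph{Case 1: $\nu$ is concentrated on periodic sequences.} These are then dense in $Y$. We claim that each of them is isolated. Let $y\in Y$ have period $p$. Suppose that for arbitrarily large $n$ some other member $y'$ of $Y$ begins with $y^n$; we may take $y'$ periodic. In $y'$ the word $y^n$ recurs after a violation of $p$-periodicity. Shifting to the last violation before this occurrence, we get $z\in Y$ with $z_1\ne z_{1+p}$ and $z_t=z_{t+p}$ for $2\le t\le n-p$. A limit point of these $z$ is eventually periodic but not periodic, a contradiction.

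Isolation can be certified. For some $n\ge p$, the prefix of length $n$ of each shift of $y$ has only its periodic one-symbol continuation in $Y$. This condition is decidable, and it implies that $y$ is the only member of $Y$ extending $y^n$. Hence the set $Y'$ of non-periodic members of $Y$ is effectively closed. It is also invariant and $\nu$-null, so it contains no $\nu$-random sequence.

If $Y'$ is empty, the averages converge at every $\omega$, including computable ones. Otherwise $Y'$ carries an invariant measure, and $a_n(y)$ converges at almost every point for that measure.

\emph{Case 2: the non-periodic sequences have positive measure.} For a string $w$ and an open rational interval $I$, let $G(w,I)$ be the set of non-periodic $y\in Y$ extending $w$ such that $a_n(y)\in\bar I$ for all $n\ge\max\{l(w),1\}$, and $\lim a_n(y)$ exists and lies in $I$. Call $(w,I)$ \emph{good} if $\nu(G(w,I))>0$. The empty string with $I=(-1,2)$ is a good pair.

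We claim that for a good pair and any $c$, the members of $G=G(w,I)$ having a prefix with $d_\nu>c$ form a set of positive measure. Granting this, countable additivity gives a good pair $(w',I')$ such that:
\begin{itemize}
\item $w'$ properly extends $w$ and has a prefix with $d_\nu>c$;
\item $\bar I'\subset I$, and $I'$ is at most half as long as $I$;
\item $G(w',I')\subseteq G$.
\end{itemize}
Iterating with $c\to\infty$ produces the required $y$.

To prove the claim, choose a rational $\eta>0$ and $n_0>l(w)$ such that the following set $G_0$ has positive measure. It consists of the $y\in G$ for which $a_n(y)$ is at distance at least $\eta$ from the complement of $I$ for all $n\ge n_0$. By the density theorem, $G_0$ fills more than half of some interval $\Gamma_v$.

Given $j$, search for a clopen set $C$ and an integer $D$ with
$$\nu(C)<2^{-j},\qquad\nu\Big(\Gamma_v\cap\bigcup_{t<D}S^{-t}C\Big)>\frac{\nu(v)}2.$$
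They exist by Rokhlin's lemma for the aperiodic part of the two-sided extension of $\nu$: approximate the top of a tall tower by a clopen set, and shift it to positive coordinates.

Put $n_1=n_0+\lceil D/\eta\rceil$. Let $K$ be the clopen set of extensions $y$ of $w$ with $a_n(y)\in\bar I$ for $\max\{l(w),1\}\le n\le n_1$. For $t<D$ put
$$B_{j,t}=\{y\in K:S^ty\in C,\ S^uy\notin K\text{ for }0<u\le t\},\qquad B_j=\bigcup_{t<D}B_{j,t}.$$
The sets $S^{-(D-t)}B_{j,t}$ are disjoint subsets of $S^{-D}C$. Hence $\nu(B_j)<2^{-j}$. The clopen set $B_j$ is computable from $j$, so each of its members has a prefix of deficiency at least $j-O(\log j)$.

A set of $y\in G_0\subseteq K$ of positive measure reaches $C$ at some time $t<D$. For such $y$, let $u\le t$ be the last time with $S^uy\in K$. Then $S^uy\in B_j$. Moreover $|a_n(S^uy)-a_n(y)|\le D/n\le\eta$ for $n\ge n_1$, so $S^uy\in G$. By stationarity $\nu(B_j\cap G)>0$. Taking $j$ large proves the claim. $\triangle$

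\appendix
\section{Auxiliary notions and assertions}\label{app}

\subsection{Algorithmic randomness}

We write $l(x)$ for the length of $x$ and $\Gamma_x$ for the set of its infinite extensions. A set of strings is identified with the union of the corresponding intervals. We put $d_P(x)=\infty$ if $P(x)=0$. A real number is Martin-L\"of random if its binary expansion is.

The following facts can be found in~\cite{LV}; $KP$ denotes prefix complexity.
\begin{itemize}
\item $Km(x)\le KP(x)+O(1)$, and $Km(x)\le-\log P(x)+O(1)$ for computable $P$.
\item (Coding theorem.) If $w\ge0$ is lower semicomputable and summable, then $KP(x)\le-\log w(x)+O(1)$.
\item (Levin--Schnorr.) A sequence $\omega$ is Martin-L\"of random for $L$ if and only if $n-KP(\omega^n)$ is bounded above.
\end{itemize}

Let $M(x)$ be the probability that the optimal monotone machine, given uniform random input, outputs an extension of $x$. Then $M$ is lower semicomputable, $M\le1$, $M(x)\ge M(x0)+M(x1)$ and $M(x)\ge2^{-Km(x)}$. Put $u(x)=M(x)/P(x)$, so that $d_P(x)\le\log u(x)$. Summing over the first strings at which $u$ exceeds $\lambda$ gives
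\begin{equation}\label{ville}
P\{\omega\in\Gamma_a:u(\omega^n)>\lambda\text{ for some }n\ge l(a)\}\le M(a)/\lambda.
\end{equation}
In particular, the lower semicomputable function $U(\omega)=\sup_nu(\omega^n)$ satisfies $P\{U>\lambda\}\le1/\lambda$, and so $\int\sqrt U\,dP\le2$.

We also need the criterion of Bienvenu and Downey for Solovay functions~\cite{BDMN}, in the form given by Bienvenu and Shen~\cite[Section~6]{BS}.

\begin{lemma}\label{l-sol}
Let $\sum_sp_s$ be a computable series of positive numbers whose sum is finite and Martin-L\"of random. If $w_s\ge0$ is lower semicomputable and summable, then for some $C$ we have $w_s\le Cp_s$ for infinitely many $s$.
\end{lemma}

The cited form has rational terms. For real terms, round each $p_s$ down to a positive rational within $2^{-s}$; this changes the sum by a computable number.

\subsection{Visiting rare events with small deficiency}

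\begin{proposition}\label{p-hit}
Let $P$ be a computable measure and $n_0<n_1<\dots$ a computable sequence of integers. Let $\sum_{s\ge1}p_s$ be a computable series of positive numbers with finite sum $\beta$. For each $i$ in a countable set, let $E_{i,s}$ be a set of strings of length $n_s$, computable in $s$. Assume that for each $i$:
\begin{itemize}
\item[(C1)] almost every sequence lies in only finitely many $E_{i,s}$;
\item[(C2)] for each $\eta>0$ there is $\delta>0$ such that, for all large $s$, every set $G$ of strings of length $n_{s-1}$ with $P(G)\ge\eta$ satisfies $P(G\cap E_{i,s})\ge\delta p_s$.
\end{itemize}
Let $R_n$ be any sets of strings of length $n$ with $P(R_n)\to1$. Let $\sigma$ be an order, and assume that
\begin{itemize}
\item[(a)] $\beta$ is Martin-L\"of random, or
\item[(b)] $\limsup_t\big(\sigma(n_t)+\log\sum_{s>t}p_s\big)=\infty$.
\end{itemize}
Then some $\sigma$-random sequence lies in infinitely many $R_n$ and, for each $i$, in infinitely many $E_{i,s}$. In particular, this holds whenever $(\beta,\sigma)$ is critical.
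\end{proposition}

\noindent{\it Proof.} If $\sigma$ is computable and (b) fails, then $\sum_{s>t}p_s=O(2^{-\sigma(n_t)})$ and $\beta$ is computable. So the last sentence follows from the rest.

Call a string $a$ \emph{admissible} if
$$u(a^j)\le2^{\sigma(j)}\ \text{ for }j\le l(a),\qquad u(a)\le2^{\sigma(l(a))-1}.$$
The empty string is admissible. Fix an admissible $a$ and an index $i$, and write $E_s=E_{i,s}$. We shall extend $a$ to an admissible member of some $E_s$ that passes through some $R_n$ with $n>l(a)$. Repeating this step, with each $i$ used infinitely often, proves the proposition.

For $n_t>l(a)$, let $G_t$ be the set of extensions $x\in R_{n_t}$ of $a$ such that $u(x^j)\le2u(a)$ for $l(a)\le j\le n_t$. By (\ref{ville}), $P(G_t)\ge P(a)/2-o(1)$. Put $\eta=P(a)/5$ and take $\delta$ from (C2). Choose $t_0$ with $n_{t_0}>l(a)$ so large that (C2) applies for $s>t_0$, and
$$P(G_t)\ge2\eta\quad(t\ge t_0),\qquad P\Big(\bigcup_{s>t_0}E_s\Big)\le\eta.$$
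The second inequality is possible by (C1).

The sets $E'_s=E_s\setminus\bigcup_{t_0<v<s}E_v$, for $s>t_0$, are disjoint. For $s>t\ge t_0$, the set $G_t\setminus\bigcup_{t_0<v<s}E_v$ depends on the first $n_{s-1}$ bits and has measure at least $\eta$. Hence
\begin{equation}\label{meet}
P(G_t\cap E'_s)\ge\delta p_s\qquad(s>t\ge t_0).
\end{equation}

Put $\lambda_t=2^{\sigma(n_t)-1}$. We claim that for some $s>t\ge t_0$ there is $\omega\in G_t\cap E_s$ with $U(\omega)\le\lambda_t$.

In case (b), choose $t$ with $1/\lambda_t<\delta\sum_{s>t}p_s$. Summing (\ref{meet}) over $s>t$ shows that $G_t\cap\bigcup_{s>t}E_s$ has greater measure than $\{U>\lambda_t\}$.

In case (a), the numbers $w_s=\int_{E'_s}\sqrt U\,dP$ are lower semicomputable, and their sum is at most $2$. By Lemma~\ref{l-sol}, $w_s\le Cp_s$ for infinitely many $s$. Neither $C$ nor $\delta$ depends on $t$. So we may first choose $t$ with $C/\sqrt{\lambda_t}<\delta$, and then $s>t$ with $w_s\le Cp_s$. Then
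$$P(E'_s\cap\{U>\lambda_t\})\le w_s/\sqrt{\lambda_t}<\delta p_s,$$
and the claim follows from (\ref{meet}).

It remains to check that $\omega^{n_s}$ is admissible. For $l(a)\le j\le n_t$ we have $u(\omega^j)\le2u(a)\le2^{\sigma(l(a))}\le2^{\sigma(j)}$. For $n_t\le j\le n_s$ we have $u(\omega^j)\le\lambda_t\le2^{\sigma(j)-1}$. $\triangle$

\subsection{Facts on stationary processes}\label{a-erg}

The maximal inequality states that $P\{\sup_nA_ng>\lambda\}\le Eg/\lambda$ for integrable $g\ge0$ and any measure preserving transformation. A stationary coding of an i.i.d.\ process is mixing, hence ergodic; see~\cite{Sh}. By Fano's inequality, jointly stationary binary processes that differ at a given coordinate with probability $\eta$ have entropy rates differing by at most $\mathrm{ent}(\eta)$.

Finally, let $Y_t$ be a function of the state $W_t$ of a stationary finite Markov chain. Its entropy rate lies between the conditional entropies
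$$H(Y_n\mid Y_{n-1},\dots,Y_1,W_1)\qquad\text{and}\qquad H(Y_n\mid Y_{n-1},\dots,Y_1),$$
and both converge to it~\cite[Theorem~4.5.1]{CT}. So the rate is computable from rational initial and transition probabilities. In Section~\ref{source} the states are finite windows of an i.i.d.\ process.

\end{document}
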